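\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\cS{\mathcal S}
\newcommand\cM{\mathcal M}
\newcommand\cL{\mathcal L}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cE{\mathcal E}
\newcommand\ii{\mathrm i}
\newcommand\hI{\hat I}
\newcommand\ind[1]{\mathbf 1_{#1}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title{Counting connected hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_r(s,t)$ be the number of connected $r$-uniform hypergraphs on $s$ labelled vertices with $m$ edges, where $t=(r-1)m-s+1$ is the nullity. For fixed $r$ and $t\to\infty$, results of Behrisch, Coja-Oghlan and Kang and of Bollob\'as and Riordan determine $C_r(s,t)$ up to a factor $1+o(1)$. We remove the hypotheses that $r$ is fixed and that $t$ grows, and we bound the error. A single explicit formula holds for all $r\ge2$, $t\ge2$ and $m\ge3$ with $m+t$ large. Its relative error is $O\bigl(1/\sqrt{t(m+t)}\bigr)$, with an absolute implied constant. The few cases left out are elementary. The proof multiplies the generating function of all hypergraphs by a dual series, chosen so that every coefficient of the product is the integral of an explicit rational function of one variable.
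\end{abstract}

\section{Introduction}

This paper estimates the number of connected $r$-uniform hypergraphs with given numbers of vertices and edges, uniformly in all three parameters. We state the result in this section, and in the next we turn the problem into one about contour integrals.

An \emph{$r$-uniform hypergraph} on $[s]=\{1,\dots,s\}$ is a set of $r$-element subsets of $[s]$, called edges. If it is connected and has $m$ edges, then its \emph{nullity}
\[
 t=(r-1)m-s+1
\]
is non-negative, and is zero exactly for trees. We write $C_r(s,t)$ for the number of connected $r$-uniform hypergraphs on $[s]$ of nullity $t$. The letters $r,s,t,m$ will always denote integers related in this way.

For graphs, Wright~\cite{W1,W3} treated small $t$, and Bender, Canfield and McKay~\cite{BCM} the whole range. For fixed $r\ge3$ the answer was found in stages. Selivanov~\cite{Sel} gave exact formulae for $t\le1$. Karo\'nski and \L uczak~\cite{KL} reached $t=o(\log s/\log\log s)$, and Andriamampianina and Ravelomanana~\cite{AR} outlined an extension to $t=o(s^{1/3})$. Behrisch, Coja-Oghlan and Kang~\cite{BCK} dealt with $t=\Theta(s)$, and Sato and Wormald~\cite{SW} with much of the range $t=o(s)$ when $r=3$. Bollob\'as and Riordan settled the case $t\to\infty$, $t=o(s)$ in~\cite{BR1}, and the case $t/s\to\infty$ in~\cite{BR2}. Combining these results, they obtained a formula~\cite{BR2} with relative error $o(1)$ for each fixed $r$ and all $t\to\infty$. We know of no corresponding formula in which $r$ may grow with $s$.

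Our formula needs some notation. For $x>s$ put $\rho(x)=s/x$, $\xi(x)=1-\rho(x)$,
\[
 N(x)=\binom xr\bigl(1-\xi(x)^r\bigr),\qquad
 \la(x)=\frac{r(r-1)m\,\xi(x)^{r-1}}{x\,(1-\xi(x)^r)},
\]
and
\[
 \Theta(x)=m\log N(x)+(x-s)\log(x-s)-x\log x .
\]
We have $\Theta'(x)\to-\infty$ as $x\downarrow s$, and $\Theta(x)\sim(t-1)\log x$ as $x\to\infty$. So for $t\ge2$ the function $\Theta$ has a critical point $n>s$; any one will do. Written without an argument, $\rho$, $\xi$, $N$ and $\la$ are evaluated at $n$. The equation $\Theta'(n)=0$ reads
\begin{equation}\label{crit}
 \log\frac1\xi=\sum_{j=0}^{r-1}\frac m{n-j}-\frac{\la\rho}{r-1}.
\end{equation}
Set
\begin{equation}\label{beta}
 \beta=\frac{n\xi}{\rho}\Theta''(n)
 =1-\frac\xi\rho\sum_{j=0}^{r-1}\frac{mn}{(n-j)^2}
  -\frac\la{r-1}\Bigl(\frac{r\rho}{1-\xi^r}-1-\xi\Bigr)
\end{equation}
and
\begin{equation}\label{Phi}
 \Phi=\frac{(1-\la)\,e^{\la\rho/2}}{\sqrt\beta}\binom Nm\rho^s\xi^{n-s}.
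\end{equation}
Finally, for $k\ge1$ define Wright's constants $b_k$, and the factors $w_k$ of~\cite{BCM}, by
\[
 \sum_{k\ge1}b_kz^k=\log\sum_{j\ge0}\frac{(6j)!\,z^j}{288^j(3j)!\,(2j)!},\qquad
 w_k=\frac{\pi\sqrt{8/3}\;b_k}{\Gamma(3k/2)}\Bigl(\frac{3k}{2e}\Bigr)^{k/2}.
\]

\begin{theorem}\label{main}
There is an absolute constant $K_0$ with the following property. If $r\ge2$, $t\ge2$, $3\le m\le\binom sr$ and $m+t\ge K_0$, then $\la<1$, $\beta>0$ and
\[
 \left|\frac{C_r(s,t)}{w_{t-1}\Phi}-1\right|\le\frac{K_0}{\sqrt{t(m+t)}}.
\]
\end{theorem}

The excluded cases need no asymptotic analysis. For $t\le1$ there are Selivanov's formulae (see~\eqref{low}), and the Appendix deals with $m=2$ and with bounded $m+t$. Thus $C_r(s,t)$ is determined asymptotically along every sequence with $s\to\infty$.

The order of the error cannot be improved in general. For $r=t=2$ one has $C_2(s,2)=\frac5{24}s^{s+1}\bigl(1-\frac75\sqrt{2\pi/s}+O(1/s)\bigr)$ by~\cite{W1}. Expanding~\eqref{Phi} then shows that the relative error is asymptotic to $\bigl(11/\sqrt{12}-\frac75\sqrt{2\pi}\bigr)s^{-1/2}$. Also, Bender's theorem~\cite{Bender} and Stirling's formula give $w_k=1-\frac1{4k}+O(k^{-2})$. Hence $C_r(s,t)=(1+O(1/t))\Phi$ throughout, and this last error is asymptotic to $-1/(4t)$ when $t\to\infty$ with $t=o(m)$.

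For hypergraphs close to trees the formula simplifies to that of~\cite[Theorem~1.1]{BR1}, which is therefore valid for growing $r$ too.

\begin{corollary}\label{cor}
Let $r=r(s)\ge2$ and $t=t(s)\to\infty$ satisfy $rt=o(s)$, and let $\rho_0\in(0,1)$ solve
$-\frac{\log(1-\rho_0)}{\rho_0}\frac{1-(1-\rho_0)^r}{1-(1-\rho_0)^{r-1}}=\frac{rm}s$. Then, up to a factor $1+O\bigl(1/t+\sqrt{rt/s}\bigr)$, the number $C_r(s,t)$ equals
\[
 \frac{\sqrt3\,(r-1)}{2\sqrt{\pi s}}
 \left(\frac{e\,(1-(1-\rho_0)^r)\,s^r}{m\,r!\,\rho_0^r}\right)^m
 \bigl(\rho_0(1-\rho_0)^{(1-\rho_0)/\rho_0}\bigr)^s .
\]
\end{corollary}

\section{Analytic reformulation}

From now on $q=r-1$, $h=1/q$, $k=t-1=qm-s$ and $f(x)=\binom xr$. We call $k$ the \emph{excess}. Falling and rising factorials are written $(x)_j$ and $x^{(j)}$. For a formal series $E$ in $X$ and $Y$, the coefficient of $X^aY^j$ is $E(a,j)$. No implied constant ever depends on $r$.

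Let $F$ be the generating function of connected $r$-uniform hypergraphs with at least one edge, exponential in $X$ (vertices) and ordinary in $Y$ (edges). Let $W=Y\partial_YF$, so that $W(s,m)=mC_r(s,t)/s!$. The series $G=e^F$ counts hypergraphs with no isolated vertex, so
\begin{equation}\label{Gid}
 \binom{f(x)}j=\sum_aG(a,j)\,(x)_a .
\end{equation}
Define linear maps on polynomials by $\cL\,(x)_a=X^a$ and $\tilde\cL\,x^{(a)}=X^a$. Note that $\cL p$ is the mean of $p$ under the Poisson law with mean $X$. By~\eqref{Gid}, $G=\cL(1+Y)^{f(x)}$. We introduce the dual series $\tilde G=\tilde\cL(1+Y)^{-f(x)}$, and put
\[
 A=G\tilde G,\qquad B=(Y\partial_YG)\tilde G,\qquad\text{so that}\qquad B=AW .
\]

\begin{lemma}\label{dual}
For polynomials $p,\tilde p$ and a contour surrounding $[0,s]$,
\[
 [X^s]\,(\cL p)(\tilde\cL\tilde p)=\frac1{2\pi\ii}\oint\frac{p(x)\,\tilde p(x-s)}{(x)_{s+1}}\,dx .
\]
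In particular, with $Q(x)=f(x)-f(x-s)$, for $m\ge1$ we have
\begin{equation}\label{AB}
 A(s,m)=\frac1{2\pi\ii}\oint\frac{\binom{Q(x)}m\,dx}{(x)_{s+1}},\qquad
 B(s,m)=\frac1{2\pi\ii}\oint\frac{f(x)\binom{Q(x)-1}{m-1}\,dx}{(x)_{s+1}} .
\end{equation}
\end{lemma}
\begin{proof}
By bilinearity take $p=(x)_a$ and $\tilde p=x^{(b)}$. The integrand is a polynomial if $a+b>s$. It is $O(x^{-2})$ at infinity if $a+b<s$, and asymptotic to $1/x$ if $a+b=s$.
\end{proof}

The leading term of $Q$ is $sx^q/q!$. Hence
\begin{equation}\label{A0}
 A(s,m)=0\ \text{ for }s>qm,\qquad A(qm,m)=\frac{m^m}{m!\,(q-1)!^m}.
\end{equation}
So the product $A$ has no terms of negative excess: the trees have cancelled.

\begin{lemma}\label{crude}
For $m\ge1$, $0\le s\le qm$ and $z>0$,
\[
 |A(s,m)|\le\Bigl(\frac{2e}{(q-1)!}\Bigr)^m\frac{(z+2s+q)^{qm}}{z^s},
\]
and $|B(s,m)|$ is at most $(z+2s+q)/(2qr)$ times this bound.
\end{lemma}
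\begin{proof}
Integrate over $|x|=z+s$, where $|(x)_{s+1}|\ge|x|z^s$. Since $Q(x)=\sum_{i=1}^s\binom{x-i}q$, there we have $|Q(x)|+m\le2qm(z+2s+q)^q/q!$. Also $|f(x)|\le(z+2s+q)^r/r!$.
\end{proof}

\subsection{Related work}

The proofs in~\cite{BCK,BR1,BR2} follow Coja-Oghlan, Moore and Sanwalani~\cite{CMS} in viewing a connected hypergraph as the giant component of a larger random one. We do not use their limit theorems, but that picture explains our parameters: roughly, $n$ is the order of the larger hypergraph and $\la$ is the branching factor outside its giant component. For graphs there are further proofs of the Bender--Canfield--McKay formula by Pittel and Wormald~\cite{PW} and by van der Hofstad and Spencer~\cite{HS}.

Closer in method are the saddle-point analyses of connected graphs by Flajolet, Salvy and Schaeffer~\cite{FSS} and by de Panafieu~\cite{dP}. These give complete asymptotic expansions for $r=2$, when $t$ is fixed and when $t/s$ has a positive limit respectively. Grading by excess and using the tree function come from~\cite{W1,JKLP}. The principle that a convolution of rapidly growing sequences is dominated by its extreme terms is that of Bender~\cite{Bender}, and is also used in~\cite{dP}.

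\subsection{Organization of the rest of the paper}

Section~\ref{key} divides Theorem~\ref{main} into two parts. The sparse part is proved in Sections~\ref{sparse} and~\ref{wright}, by evaluating~\eqref{AB} and dividing by $A$. The other part is proved in Sections~\ref{small} and~\ref{integrals}, where we apply Lemma~\ref{dual} to a truncation of $1/G$. The two parts are independent, and each has its own local notation.

\section{The key ingredients}\label{key}

\subsection{Inputs}

We use one enumerative result, due to Wright~\cite{W1} (see~\cite{JKLP} for this form of the constants): for fixed $k\ge1$,
\begin{equation}\label{Wr}
 C_2(s,k+1)\sim\frac{\sqrt{2\pi}\,b_k}{2^{3k/2}\,\Gamma(3k/2)}\,s^{s+(3k-1)/2}.
\end{equation}
We also use the transfer theorem~\cite[Theorem~VI.3]{FS}: a function analytic in a $\Delta$-domain at $1$ and $O(|1-z|^a)$ there has coefficients $O(i^{-a-1})$. The last input is the standard saddle-point estimate.

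\begin{lemma}\label{saddle}
Let $\varphi$ and $a$ be analytic and bounded by $C_0$ on $|z|\le c_0$, with $\varphi(0)=\varphi'(0)=0$ and $\Re\varphi''(0)\ge c_0$. If $\theta>0$ is a constant small enough in terms of $c_0$ and $\sup|\varphi|$, then for $\kappa\ge1$
\[
 \frac1{2\pi}\int_{-\theta}^\theta a(\ii\tau)e^{\kappa\varphi(\ii\tau)}\,d\tau
 =\frac{a(0)+O(1/\kappa)}{\sqrt{2\pi\kappa\varphi''(0)}},
\]
where the implied constant depends only on $c_0$, $C_0$ and $\theta$.
\end{lemma}
\begin{proof}
The integrand is $e^{-\kappa\varphi''(0)\tau^2/2}$ times the sum of $a(0)$ and an odd polynomial, with error $O\bigl((\tau^2+\kappa\tau^4+\kappa^2\tau^6)e^{-c_0\kappa\tau^2/4}\bigr)$.
\end{proof}

\subsection{Main steps}

Fix a critical point $n$, and put
\[
 T=n-s,\qquad d=\log(1/\xi),\qquad u=rd,\qquad \ell=\sum_{j<r}\frac1{n-j}.
\]
Let $\Theta_0$ be defined like $\Theta$, with $x^r/r!$ in place of $\binom xr$. Then
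\begin{equation}\label{Th0}
 \Theta_0'(x)=\frac{rm\,(1-\xi(x)^q)}{x\,(1-\xi(x)^r)}+\log\xi(x).
\end{equation}
As $\Theta-\Theta_0$ has positive derivative, $\Theta_0'(n)<0$. Using $(1-\xi^r)/r\le(1-\xi^q)/q$, $d/\rho\le1+d$ and~\eqref{crit}, we deduce that
\begin{equation}\label{basic}
 k<sd,\qquad \la<\frac{qd}{e^{qd}-1}<1,\qquad d<m\ell<d+\frac\rho q,\qquad m\le\frac{2nd}r .
\end{equation}

The next two theorems have the hypotheses of Theorem~\ref{main}, with $m+t$ sufficiently large.

\begin{theorem}\label{thS}
For every constant $u_0$, if $u\le u_0$ then $k=O(m)$, $\beta>0$ and $C_r(s,t)=w_k\Phi\,\bigl(1+O(1/\sqrt{km})\bigr)$.
\end{theorem}

\begin{theorem}\label{thD}
There is a constant $u_0\ge1$ such that if $u>u_0$ then $\beta>0$ and $C_r(s,t)=\Phi\,\bigl(1+O(1/(sd))\bigr)$.
\end{theorem}

When $u$ is large we must still compare $w_k$ with $1$, which requires the following fact.

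\begin{lemma}\label{km}
If $u_0$ is large enough and $u>u_0$, then $m=O(k)$.
\end{lemma}
\begin{proof}
We may assume that $k\le m/4$ and that $m$ is large. Then $s\ge3qm/4$, so $r/n=O(\rho/m)$ and $(k+m)/s=O(h)$. Therefore
\[
 \rho(1+\rho/2)\le d<m\ell=\rho\,\frac{s+k+m}s\bigl(1+O(\rho/m)\bigr).
\]
This forces $\rho=O(h)$ and $d=O(\rho)$, so $u=O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $u_0$ as in Theorem~\ref{thD} and Lemma~\ref{km}. For $u\le u_0$ apply Theorem~\ref{thS}. For $u>u_0$ we have $sd>k$ and $w_k=1+O(1/k)$, and $1/k=O\bigl(1/\sqrt{t(m+t)}\bigr)$ by Lemma~\ref{km}.
\end{proof}

\section{The sparse case: two saddle points}\label{sparse}

For a series $E$ define its normalized part of excess $k$ by
\[
 E_k(z)=\sum_mE_k(m)z^m,\qquad E_k(m)=\Bigl(\frac{(q-1)!}e\Bigr)^mq^{-2k}E(qm-k,m).
\]
Then $(EE')_k=\sum_jE_jE'_{k-j}$. Let $U=ze^{U-1}$. At $X=1$, $Y=(q-1)!\,z/e$, rooted trees have generating function $e^{hU}$. A tree with a marked edge is an edge carrying $r$ rooted trees. A connected hypergraph of excess $0$ is an unoriented cycle of at least two edges (three if $r=2$), each contributing $U$. With~\eqref{A0} this gives
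\begin{equation}\label{low}
 A_0=\frac1{1-U},\qquad W_{-1}=\frac qrUe^{hU},\qquad W_0=\frac{U^{2+\ind{r=2}}}{2(1-U)^2}.
\end{equation}
Put $\bar A_k=(1-U)A_k$ and $\bar B_k=(1-U)(B_k-W_{-1}A_{k+1})$. The identity $B=AW$ becomes
\begin{equation}\label{rec}
 W_k=\bar B_k-\sum_{j=1}^k\bar A_jW_{k-j}.
\end{equation}
There is cancellation inside $\bar B_k$. To expose it, write
\[
 \bar B_k=(1-U)D_k+VA_{k+1},\quad D_k=B_k-\tfrac qre^hA_{k+1},\quad V=(1-U)\bigl(\tfrac qre^h-W_{-1}\bigr).
\]
Let $1-U=\sum\alpha_iz^i$ and $V=\sum\alpha_i'z^i$. In a $\Delta$-domain we have $1-U=\sqrt{2(1-z)}+O(|1-z|)$ and $V=2e^h(1-z)+O(|1-z|^{3/2})$. So, by Stirling's formula and transfer,
\begin{equation}\label{coef}
 \alpha_i=-\frac{1+O(1/i)}{\sqrt{2\pi}\,i^{3/2}},\qquad \alpha_i'=O(i^{-5/2}),\qquad W_0(i)=\tfrac14+O\bigl((i+1)^{-1/2}\bigr).
\end{equation}

\subsection{The integrand}

Let $\mu=s/q=m-hk$ and $\eps=\sqrt{k/m}$. For a constant $K\ge1$ let $\cS(K)$ be the set of pairs $(m,k)$ with $1\le k\le K\mu$. In this section $(m,k)\in\cS(K)$, so $\mu\asymp m$, and constants may depend on $K$. We assume that $m$ is large. For bounded $m$, all the upper bounds on coefficients proved below are immediate from~\eqref{cr2}.

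Substitute $x=s/2+qs/v$ in~\eqref{AB}. Then $A_k(m)$ is the mean, over any circle $|v|=\mathrm{const}<2q$, of
\begin{align}
 I(m,k)&=\Bigl(\frac{(q-1)!}e\Bigr)^mq^{-2k}\binom{Q(x)}m\frac{x-s/2}{(x)_{s+1}}\label{I1}\\
 &=\frac{\mu^{m+k}e^{-m}}{m!\,v^k}\prod_{i<m}\Bigl(\Pi(v,\tfrac1\mu)-\frac{i\,(q-1)!\,v^q}{q^{2q}\mu^r}\Bigr)
 \prod_{j=0}^s\frac1{1+hv(\frac12-\frac js)},\label{I2}
\end{align}
where
\[
 \Pi(v,z)=\frac1{rhv}\Bigl(\prod_{j<r}\bigl(1+\tfrac{hv}2-jh^2vz\bigr)-\prod_{j<r}\bigl(1-\tfrac{hv}2-jh^2vz\bigr)\Bigr).
\]
The polynomial $\Pi$ is bounded on compact sets uniformly in $r$, and $\Pi(0,z)=1$. The integrand for $B_k(m)$ is $I(m,k)\,mf(x)/Q(x)$. We denote the resulting integrand for $D_k(m)$ by $I_D(m,k)$.

Put $\Pi(v)=\Pi(v,0)$, $P=\log\Pi(v)$ and $S(v)=-q\int_{-1/2}^{1/2}\log(1+hv\tau)\,d\tau$. Both $\Pi(v)=1+(1-h)v^2/24+\cdots$ and $S(v)=hv^2/24+\cdots$ are even, with non-negative coefficients. The exponential part of~\eqref{I2} is $e^{H(m,k;v)}$, where
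\[
 H(m,k;v)=m\log(\mu/m)+k\log(\mu/v)+mP(v)+\mu S(v).
\]
Direct substitution gives
\begin{equation}\label{HTh}
 e^{H(m,k;v)}=(q-1)!^m\,m^{-m}q^{-2k}\,e^{s+\Theta_0(x)}.
\end{equation}
As a function of $\log v$, $H$ is strictly convex. It has a unique minimum $v_0\in(0,2q)$, given by $k=mvP'+\mu vS'$. Write $H(m,k)$, or just $H$, for the minimum value.

We have $vP'+1\ge v/4$ and $vS'=\frac{q^2}v\log\frac{2+hv}{2-hv}-q$. Hence $v_0=O(1)$ and $hv_0\le2-c$. In such a range the quadratic terms of $\Pi$ and $S$ show that $(v\partial_v)^2H\asymp mv^2$. Therefore
\[
 v_0\asymp\eps,\qquad v_0^2=12\eps^2(1+O(\eps^2)),\qquad \sigma^2:=(v\partial_v)^2H\big|_{v_0}\asymp k .
\]
Let $\langle\cdot\rangle$ denote the mean over $|v|=v_0$. Set $\delta=1/(4K+4)$, and call $(m',k')$ \emph{nearby} if $(1-\delta)m\le m'\le m$ and $k'\in\{k,k+1\}$.

Each factor of the first product in~\eqref{I2} has modulus at most $|\Pi(v)|+O(1/m)$. The second product is $e^{\mu S(v)+O(1)}$, by the trapezoidal rule. Using the quadratic terms again, for nearby pairs and $v=v_0e^{\ii\theta}$ we obtain
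\begin{equation}\label{glob}
 I(m',k')=O(m^{-1/2})\exp\bigl(H(m',k';v_0)-ck\sin^2\theta\bigr).
\end{equation}
The integrand for $B$ obeys the same bound with an extra factor $m/\eps$.

Define
\begin{align*}
 \zeta&=\partial_mH=\log\frac\mu m+\frac{m+k}\mu-1+P+S,\\
 Z&=e^{\partial_kH}=\frac\mu v\exp\Bigl(-\frac{h(m+k)}\mu-hS\Bigr),\qquad
 \Xi=\frac{(1+hv/2)^r}{rhv\,\Pi(v)}-\frac{qe^h}r\,\frac Zm .
\end{align*}
If $\eps$ is below a small constant, let $\Omega$ be the annulus $\bigl||v|-v_0\bigr|\le cv_0$. Otherwise let $\Omega$ be the union of the two discs $|v\pm v_0|\le cv_0$. Here $c$ is small. On $\Omega$, with $\vartheta=v/v_0$,
\begin{equation}\label{exps}
 \zeta=\eps^2\bigl(1+\tfrac12\vartheta^2+O(\eps^2)\bigr),\quad Z=\frac{me^{-h}}v\bigl(1+O(\eps^2)\bigr),\quad \Xi=\tfrac12+O(\eps).
\end{equation}
Moreover $\Re\zeta\ge c\eps^2$ on $\Omega$. For the annulus this follows from~\eqref{exps}, and for the discs from $\zeta(\pm v_0)\ge k/\mu$. Let $\hI=(2\pi m)^{-1/2}e^{H(m,k;v)+\gamma}$, where
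\[
 \gamma=\gamma(v,k/m)=-\tfrac12\log\Bigl(1-\frac{h^2v^2}4\Bigr)+\frac m\mu\,\frac{\partial_z\Pi(v,0)}{\Pi(v)}-\ind{r=2}\frac{m^2v}{2\mu^2}.
\]
On $\Omega$, both $\gamma$ and its derivative in $k/m$ are $O(\eps)$. For $0\le i\le\delta m$ put
\[
 e_i=\frac im+\frac{ki^2}{m^2},\qquad \phi_i=\Bigl(1-\frac im\Bigr)^{k+1/2}e^{ki/m}=1+O(e_i).
\]

\begin{lemma}\label{shift}
For $v\in\Omega$ and $0\le i\le\delta m$,
\begin{align*}
 I(m-i,k)&=\hI e^{-\zeta i}\bigl(\phi_i/(1-i/m)+O(1/m+\eps e_i)\bigr),\\
 I(m-i,k+1)&=Z\hI e^{-\zeta i}\bigl(\phi_i+a_1+O(\eps/m+\eps e_i)\bigr),\\
 I_D(m-i,k)&=m\hI e^{-\zeta i}\bigl(\Xi+a_2+\tfrac12(\phi_i-1)+O(1/m+\eps e_i)\bigr),
\end{align*}
where $a_1=O(1/m)$ and $a_2=O(1/(\eps m))$ do not depend on $i$.
\end{lemma}
\begin{proof}
Note that $1/m\le\eps^2$. Take logarithms in~\eqref{I2}, and use Stirling's formula and the trapezoidal rule. This gives the first of the following estimates. The second follows since $\partial_k^2H=-(2h+h^2+O(\eps^2))/m$, and the third comes from the definition of $\Pi$:
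\begin{gather*}
 I(m,k)=\hI\Bigl(1-\frac1{12m}+O\Bigl(\frac\eps m\Bigr)\Bigr),\qquad
 \frac{I(m,k+1)}{I(m,k)}=Z\Bigl(1-\frac{2h+h^2}{2m}+O\Bigl(\frac\eps m\Bigr)\Bigr),\\
 \frac{f(x)}{Q(x)}=\frac{(1+hv/2)^r}{rhv\,\Pi(v)}\Bigl(1+O\Bigl(\frac\eps m\Bigr)\Bigr).
\end{gather*}
The same estimates hold on $\Omega$ with $m-i$ in place of $m$. This replacement changes $\gamma$ and $\Xi$ by $O(\eps i/m)$, and multiplies $Z$ by $1-i/m+O(\eps^2i/m)$. Finally,
\[
 \partial_m^2H=-\frac k{\mu^2}-\frac{(m-\mu)^2}{m\mu^2}=-\frac k{m^2}\bigl(1+O(\eps^2)\bigr).
\]
So $H(m-i,k;v)-H(m,k;v)+\zeta i$ and $k\log(1-i/m)+ki/m$ are non-positive reals differing by $O(\eps^2e_i)$. Their exponentials differ by no more, and the lemma follows.
\end{proof}

If $\Omega$ is not an annulus, then $m=O(k)$. By~\eqref{glob}, the part of the circle outside $\Omega$ then contributes $O(e^{H-ck})$ to any of our integrals, even when summed over nearby pairs. We shall ignore this part. Taking $i=0$ now gives
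\begin{equation}\label{AD}
 A_k(m)=O(m^{-1/2}e^H),\qquad D_k(m)=O(m^{1/2}e^H).
\end{equation}

\subsection{Convolutions}

We need bounds for pairs $(m',j)$ far from $(m,k)$. Write $\mu'=m'-hj$; our coefficients vanish if $\mu'<0$. Lemma~\ref{crude} with $z=q(s+q)$ shows that
\begin{equation}\label{cr2}
 |E_j(m')|\le C^{m'}(\mu'+1)^{j+1}
\end{equation}
for $E=A$ and $E=B$, with $C$ absolute. The same follows for $D$, $\bar A$ and $\bar B$, since $\sum|\alpha_i|$ and $\sum|\alpha_i'|$ are bounded. Put
\[
 \zeta_0=\zeta(v_0)\asymp\eps^2,\qquad \tau_j=\Bigl(\frac{jZ(v_0)}{ek}\Bigr)^j,\qquad \Upsilon(y)=y^{3/2}e^{-cy},
\]
with $c$ small. Note that $Z(v_0)/k\asymp\eps^{-3}$.

\begin{lemma}\label{tilt}
We have $\tau_ke^{\zeta_0m}=e^H$. Suppose that $E$ satisfies~\eqref{cr2}, and that $E_j(m')=O\bigl(m'^pe^{H(m',j)}\bigr)$ on every class $\cS(K')$, where $|p|\le1$. Then for all $j,m'\ge1$,
\[
 E_j(m')=O\bigl(m'^p\,\tau_je^{\zeta_0m'}\,\Upsilon(y)\bigr),\qquad y=\eps^2m'/j .
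\]
\end{lemma}
\begin{proof}
The function $H(m',j;v_0)-j\log j$ is the sum of $m'\log(\mu'/m')$, $j\log(\mu'/j)$ and a linear function of $(m',j)$. It is therefore concave and homogeneous of degree one. Its tangent plane at $(m,k)$ gives $e^{H(m',j)}\le\tau_je^{\zeta_0m'}$, with equality at $(m,k)$.

On $\cS(K')$ we also have $H(m',j)=j\log j+\frac32j\log(m'/j)+O(j)$. So there
\begin{equation}\label{tl}
 e^{H(m',j)}\big/\bigl(\tau_je^{\zeta_0m'}\bigr)\le\min\{1,C'\Upsilon(y)\}^j\le C'\Upsilon(y).
\end{equation}
Outside $\cS(K')$ we have $m'\le2j$, and~\eqref{cr2} is at most $C^{2j}(j/K'+1)^{j+1}$. The claimed bound is at least $cj^{-5/2}(cj)^j$, with $c$ independent of $K'$. It suffices to take $K'$ large.
\end{proof}

Let $\la_0$ be the value of $\la(x)$ at $v=v_0$, and set
\[
 \cM=\frac{m(1-\la_0)\,\hI(v_0)}{\sqrt{2\pi\sigma^2}}.
\]

\begin{lemma}\label{bars}
We have $\cM\asymp e^H$, $\bar A_k(m)=O(e^H/m)$ and $\bar B_k(m)=\cM+O(e^H/k)$.
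\end{lemma}
\begin{proof}
Both coefficients are convolutions, with $\alpha_i$ and $\alpha_i'$. Call the terms with $i>\delta m$ the \emph{tails}. By~\eqref{coef}, \eqref{AD}, Lemma~\ref{tilt} and $\tau_{k+1}/\tau_k=O(k\eps^{-3})$, the tails of $(1-U)A_k$, $(1-U)D_k$ and $VA_{k+1}$ are respectively
\begin{equation}\label{tails}
 O(m^{-1}e^{H-ck}),\qquad O(e^{H-ck}),\qquad O(m^{-1/2}e^{H-ck}).
\end{equation}

We sum the other terms under the integral, using Lemma~\ref{shift}. Evaluate $U$, $V$ and $W_{-1}$ at $z=e^{-\zeta}$, so that $1-U=O(\eps)$ and $V=O(\eps^2)$. By~\eqref{coef} and $\Re\zeta\ge c\eps^2$,
\[
 \sum|\alpha_ie^{-\zeta i}|e_i=O\Bigl(\frac\eps k\Bigr),\quad
 \sum|\alpha_i'e^{-\zeta i}|\frac{ki^2}{m^2}=O\Bigl(\frac\eps m\Bigr),\quad
 \sum i\alpha_i'e^{-\zeta i}=-2e^h+O(\eps).
\]
Since $\phi_i-1=-i/(2m)+O(ki^2/m^2)$, the summed integrands for $\bar A_k(m)$ and $\bar B_k(m)$ are
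\begin{equation}\label{heads}
 \hI\,\bigl(1-U+\Sigma'+O(1/m)\bigr)\qquad\text{and}\qquad
 \hI\,\bigl(g+1/v+m\Sigma/2+O(1)\bigr).
\end{equation}
Here
\[
 \Sigma=\sum_{i\ge1}\alpha_ie^{-\zeta i}\bigl(\phi_i\ind{i\le\delta m}-1\bigr)=O(\eps/k),
\]
the sum $\Sigma'=O(\eps/k)$ is the same with $\phi_i/(1-i/m)$ in place of $\phi_i$, and
\[
 g(v)=m(1-U)\Xi+VZ=(1-U)\Bigl(\frac{m(1+hv/2)^r}{rhv\,\Pi(v)}-W_{-1}Z\Bigr).
\]
The first expression shows that $g$ is analytic and $O(m\eps)$ on $\Omega$. The mean of $|\hI|$ is $O(e^H/\sqrt{mk})$. This proves the bound on $\bar A_k(m)$, and shows that the terms other than $g$ contribute $O(e^H/k)$ to $\bar B_k(m)$.

It remains to evaluate $g$ at the saddle points $\pm v_0$. In this paragraph $\rho$, $\xi$ and $d=\log(1/\xi)$ refer to the point $x$ corresponding to $v_0$. Let $a=hv_0/2$, so $\xi=(1-a)/(1+a)$. The definitions give
\[
 \la_0=\frac m\mu\,\frac{(1-a)^q}{\Pi(v_0)},\qquad S(v_0)=q\bigl(1-\log(1-a)-d/\rho\bigr).
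\]
By~\eqref{HTh}, the expression~\eqref{Th0} vanishes at $x$. Hence $\la_0=qd/(e^{qd}-1)$ and $qd/\rho=rm/\mu-\la_0$. As $qd\asymp\eps$, the first of these gives $1-\la_0\asymp\eps$, so $\cM\asymp e^H$. As $m+k=rm-s$, the second gives $(m+k)/\mu+S=\la_0-q\log(1-a)$. So at $v=\pm v_0$,
\[
 \zeta=\la_0-1-\log\la_0,\qquad U=\la_0,\qquad W_{-1}Z=\frac{m(1-a)^r}{rhv\,\Pi(v)}.
\]
Thus $g(v_0)=m(1-\la_0)$ and $g(-v_0)=0$. Apply Lemma~\ref{saddle} at both points, with $\kappa=k$ and the variable $\log(\pm v/v_0)$. Away from them use~\eqref{glob}.
\end{proof}

\begin{lemma}\label{Wk}
We have $W_k(m)=\cM+O(e^H/k)$.
\end{lemma}
\begin{proof}
Let $\|E\|_1$ and $\|E\|_\infty$ be the sum and the supremum of $|E(m')|e^{-\zeta_0m'}$. Lemma~\ref{bars} holds on every class. So Lemma~\ref{tilt} gives, for $j\ge1$,
\[
 \|\bar A_j\|_1=O(\tau_j),\qquad \|\bar A_j\|_\infty=O(\eps^2\tau_j/j),\qquad \|\bar B_j\|_\infty=O(\tau_j).
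\]
By~\eqref{coef}, $\|W_0\|_\infty=O(1)$ and $\|W_0\|_1=O(\eps^{-2})$. Also $\tau_i\tau_{j-i}/\tau_j\le\binom ji^{-1}$, whose sum over $0<i<j$ is $O(1/j)$. By~\eqref{rec}, the numbers $\omega_j=\|W_j\|_\infty/\tau_j$ satisfy $\omega_j\le C+(C/j)\max_{0<i<j}\omega_i$. They are therefore bounded. Hence the sum in~\eqref{rec} has norm $\|\cdot\|_\infty$ at most
\[
 \|\bar A_k\|_\infty\|W_0\|_1+\sum_{0<j<k}\|\bar A_j\|_1\|W_{k-j}\|_\infty=O(\tau_k/k).\qedhere
\]
\end{proof}

Next we express $\cM$ in terms of the critical point $n$.

\begin{lemma}\label{transl}
If $u\le u_0$, where $u_0\ge1$, then $(m,k)\in\cS(u_0)$, $\beta>0$ and
\[
 C_r(s,t)/\Phi=\bigl(1+O(\eps/k)\bigr)\,W_k(m)/\cM .
\]
\end{lemma}
\begin{proof}
By~\eqref{basic}, $k/\mu<qd\le u_0$. In particular $m$ is large when $m+t$ is. Let $v_1=2q\tanh(d/2)$ correspond to $x=n$. Then $v_1=O(1)$ and $hv_1\le2-c$.

In this range, $\Theta-\Theta_0=m\sum_{j<r}\log(1-j/x)$ is analytic in $v$ and $O(|v|)$. So $v\partial_vH=O(v_1)$ at $v_1$, which gives $m(v_1^2-v_0^2)=O(v_1)$ and $v_1=v_0+O(1/m)$. Since $1/(\eps m)=\eps/k$, moving from $v_0$ to $v_1$ changes each of $1-\la(x)$, $\hI$ and $(v\partial_v)^2H$ by a factor $1+O(\eps/k)$. To the same accuracy we may replace $\hI$ by $I$, and $(v\partial_v)^2H$ by $(v\partial_v)^2\Theta=(n-s/2)^2\Theta''(n)$. So $\beta>0$, and by~\eqref{I1} the ratio $C_r(s,t)\cM/W_k(m)$ equals
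\[
 \bigl(1+O(\eps/k)\bigr)\frac{1-\la}{\sqrt{2\pi\Theta''(n)}}\binom{Q(n)}m\frac{s!}{(n)_{s+1}} .
\]
As $s$ and $T$ are at least $cm$, the last factor is $\sqrt{2\pi s/(nT)}\,\rho^s\xi^T(1+O(1/m))$. Finally,
\[
 \frac{f(T)}{f(n)}=\xi^r\prod_{j<r}\Bigl(1-\frac{js}{T(n-j)}\Bigr),
\]
and $r/n$ and $r^2\rho/T$ are $O(1/m)$. Hence $Q(n)/N=1+\la\rho/(2m)+O(m^{-2})$. Since $N\ge cm^2$, this gives $\binom{Q(n)}m=e^{\la\rho/2}\binom Nm(1+O(1/m))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\eps\asymp\sqrt{rt/s}\to0$. Since $1-\la_0=\sqrt3\eps(1+O(\eps))$, $\sigma^2=2k(1+O(\eps^2))$ and $\gamma=O(\eps)$, we have
\begin{equation}\label{Mlim}
 e^{-H}\cM=\frac{\sqrt{3/2}}{2\pi}+O(\eps).
\end{equation}
The point $v_0$ corresponds to $x=s/\rho_0$. Now combine Lemma~\ref{Wk} with~\eqref{HTh} and Stirling's formula for $s!$.
\end{proof}

\section{Wright's constants}\label{wright}

If $\eps$ is bounded below, Lemmas~\ref{Wk} and~\ref{transl} already prove Theorem~\ref{thS}. In this section $\eps\le\eps_0$, a small constant, and we take $K=1$. We show that the error in Lemma~\ref{Wk} depends essentially only on $k$.

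Call a quantity \emph{steady} if it equals $\omega+O(\eps)$, where $\omega$ is bounded and independent of $m$ and $r$. The number $\omega$ may depend on $k$ and $\vartheta$, but the bounds may not.

We use two expansions. First, $v_0^2$ is analytic in $k/m$, so for $j\le\eps_0^2m'$,
\begin{equation}\label{Hstar}
 H(m',j)=\frac j2\log\frac{em'^3}{12j}-hj+m'\psi(j/m'),
\end{equation}
where $\psi$ is analytic and bounded near $0$, uniformly in $r$, and $\psi(0)=\psi'(0)=0$. Second, put $\varphi(\vartheta)=(H(m,k;v_0\vartheta)-H)/k$. On $\Omega$ it differs from $\varphi_0=(\vartheta^2-1)/2-\log\vartheta$ by $O(\eps^2|\vartheta^2-1|^2)$. Consequently
\begin{equation}\label{st}
 \text{if $a(\vartheta)$ is steady, then so is $\sqrt{mk}\,e^{-H}\langle a\hI\rangle$.}
\end{equation}

\begin{lemma}\label{move}
Let $E$ and $p$ be as in Lemma~\ref{tilt}, and let $m^{-p}e^{-H}E_k(m)$ be steady, with value $\omega$. Then for $0\le i<m$,
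\[
 m^{-p}e^{-H}E_k(m-i)=\omega\,(1-i/m)^{3k/2+p}+O\bigl(\eps e^{-c\eps^2i}\bigr).
\]
\end{lemma}
\begin{proof}
Let $y=1-i/m$. The left side and the main term are both $O(y^{1/2}e^{-c\eps^2i})$, the former by Lemma~\ref{tilt}. This suffices if $y<\eps^2/\eps_0^2$. Otherwise apply steadiness at $(m-i,k)$, where its error is $O(\eps y^{-1/2})$, and use~\eqref{tl} and~\eqref{Hstar}. The term involving $\psi$ changes by $O(\eps^4i/y)$, and $\min\{1,\eps^4i/y\}\le\eps y^{-1/2}(\eps^2i)^{1/2}$.
\end{proof}

\begin{lemma}\label{steady}
The quantities $me^{-H}\bar A_k(m)$ and $ke^{-H}(\bar B_k(m)-\cM)$ are steady.
\end{lemma}
\begin{proof}
We revisit the three parts of the proof of Lemma~\ref{bars}.

\emph{The tails.} By Lemma~\ref{shift}, \eqref{exps} and~\eqref{st}, Lemma~\ref{move} applies to $A$ with $p=-\frac12$ and to $D$ with $p=\frac12$. With~\eqref{coef}, it turns the first two tails into Riemann sums of the monotone function $y^{-3/2}(1-y)^{3k/2+p}$ on $[\delta,1]$. Divided by $e^H/m$ and $e^H$ respectively, these tails are therefore within $O(\eps e^{-ck})$ of numbers depending only on $k$. The third tail is $O(\eps e^H/k)$ by~\eqref{tails}.

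\emph{The terms of~\eqref{heads} other than $g$.} In $\Sigma$, replace $\alpha_i$ and $\zeta$ by their main terms from~\eqref{coef} and~\eqref{exps}. As $\phi_i-1=O(e_i)$, this costs $O(1/m)$. The new summand, as a function of real $i$, has total variation $O(1/m)$ on $[1,\infty)$ and integral $O(1/m)$ on $[0,1]$. Hence
\[
 \Sigma=\frac1{\sqrt{2\pi m}}\int_0^\infty\frac{1-(1-y)^{k+1/2}e^{ky}\ind{y\le\delta}}{y^{3/2}}\,e^{-ky(1+\vartheta^2/2)}\,dy+O(1/m),
\]
and likewise for $\Sigma'$. So the first bracket in~\eqref{heads}, divided by $\eps$, is steady. So is $\eps\bigl(1/v+m\Sigma/2+O(1)\bigr)$. Now apply~\eqref{st}.

\emph{The saddle-point error.} Let $a=ge^\gamma/(m\eps)$. Then
\[
 \langle g\hI\rangle-\cM=\sqrt{\frac k{2\pi}}\,e^H\cE(\varphi,a),\qquad
 \cE(\varphi,a)=\langle ae^{k\varphi}\rangle-\frac{a(1)}{\sqrt{2\pi k\varphi''(1)}} .
\]
By~\eqref{exps}, $a=a_0+O(\eps)$, where $a_0=\frac12\sqrt{2+\vartheta^2}+(2+\vartheta^2)/(\sqrt{12}\,\vartheta)$. Both $a$ and $a_0$ vanish at $-1$. The function
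\[
 z\mapsto\cE\bigl(\varphi_0+z(\varphi-\varphi_0),\,a_0+z(a-a_0)\bigr)
\]
is analytic on $|z|\le1/\eps$, and is $O(k^{-3/2})$ there by Lemma~\ref{saddle}. By Cauchy's estimate its values at $0$ and $1$ differ by $O(\eps k^{-3/2})$. The value at $0$ depends only on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thS}]
We claim that $ke^{-H}(W_k(m)-\cM)$ is steady. In view of Lemma~\ref{steady}, we need only consider the sum in~\eqref{rec}.

For the term $j=k$, use~\eqref{coef} and Lemma~\ref{move} with $E=\bar A$, $p=-1$. They give $e^{-H}(\bar A_kW_0)(m)=\omega/(6k)+O(\eps/k)$.

For the other terms we use induction. Suppose that for $0<j<k$ and $j\le\eps_0^2m'$, the quantity $e^{-H(m',j)}W_j(m')$ is within $\Delta\sqrt{j/m'}$ of a number depending only on $j$, where $\Delta\ge1$. These numbers are bounded, by Lemma~\ref{Wk}. Take positive integers with $j_1+j_2=k$ and $m_1+m_2=m$. Put $y_a=\eps^2m_a/j_a$ and $j_*=\min\{j_1,j_2\}$.

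In $e^{-H}\bar A_{j_1}(m_1)W_{j_2}(m_2)$, replace the two coefficients by their steady values and drop $\psi$ from~\eqref{Hstar}. The result is a bounded constant, depending only on $j_1$ and $j_2$, times
\begin{equation}\label{model}
 \frac{j_1^{j_1}j_2^{j_2}}{k^k\,m_1}\prod_{a=1,2}\bigl(y_ae^{1-y_a}\bigr)^{3j_a/2}.
\end{equation}
The original term and~\eqref{model} are both $O\bigl(\binom k{j_1}^{-1}m_1^{-1}\Upsilon(y_1)\Upsilon(y_2)\bigr)$, the former by Lemma~\ref{tilt}. We assert that the error made is at most this bound multiplied by
\[
 O\bigl(\Delta\eps j_*(1+y_1+y_2)(y_1^{-1/2}+y_2^{-1/2})\bigr).
\]
This is trivial if some $y_a<\eps^2/\eps_0^2$. Otherwise the errors from steadiness are $O(\Delta\eps y_a^{-1/2})$. If, say, $j_1=j_*$, then the three terms involving $\psi$ sum to
\[
 O\Bigl(\frac{j_1^2}{m_1}+\frac{j_1k}m+\frac{j_2^2m_1}{mm_2}\Bigr)=O\Bigl(\eps^2j_*\Bigl(\frac1{y_1}+1+\frac{y_1}{y_2}\Bigr)\Bigr).
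\]
The assertion follows from~\eqref{tl} and $\min\{1,z\}\le\sqrt z$.

Summed over $m_1$, the errors are $O\bigl(\Delta\eps j_*/\binom k{j_1}\bigr)$. The expression~\eqref{model} is unimodal in $m_1$, with maximum $O\bigl(\eps^2/\binom k{j_1}\bigr)$. So its sum may be replaced by a beta integral, which is independent of $m$ and $r$. Since $\sum_{j_1}j_*/\binom k{j_1}=O(1/k)$, we obtain
\[
 ke^{-H}\bigl(W_k(m)-\cM\bigr)=\omega+O(\Delta\eps),
\]
with $\omega$ depending only on $k$. By~\eqref{Mlim}, the induction hypothesis extends to $k$ with $\max\{\Delta,\,C+C\Delta/k\}$ in place of $\Delta$. Thus $\Delta$ stays bounded, which proves the claim.

By the claim and~\eqref{Mlim}, $W_k(m)/\cM=w_k'+O(\eps/k)$, where $w_k'$ depends only on $k$. To identify it, take $r=2$ and let $m\to\infty$. By~\eqref{Wr},
\[
 W_k(m)\sim\frac{e^{-k}\,b_k\,(m/2)^{3k/2}}{\Gamma(3k/2)}.
\]
Comparison with~\eqref{Mlim} and~\eqref{Hstar} gives $w_k'=w_k$. As $\eps/k=1/\sqrt{km}$, Lemma~\ref{transl} completes the proof.
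\end{proof}

\section{Removing the small components}\label{small}

We turn to Theorem~\ref{thD}. Put $\kappa=sd$ and $L=n-r+1$. By~\eqref{basic} and Lemma~\ref{km}, $\kappa$ is large. So is $s$, since $m\le2^s$. We distinguish the \emph{dense} case $d>d_0$ from the \emph{intermediate} case $d\le d_0$, $u>u_0$. The latter occurs only for large $r$.

We choose a large constant $d_0$, then a small constant $\delta$, then $u_0$, and finally the lower bound on $m+t$. In the dense case, $o(1)$ is a quantity that can be made as small as we like by the choice of $d_0$ and of that lower bound. In the intermediate case $u_0$ plays the role of $d_0$ in this convention, and implied constants may depend on $d_0$. In both cases $\la=o(1)$ by~\eqref{basic}. Since $\ell\ge\log(n/L)$ and $m\ge3$,
\begin{equation}\label{L}
 L\ge ne^{-(d+1)/3}.
\end{equation}

\subsection{The parameters}

\emph{The intermediate case.} Here $d\asymp\rho$ and $h=o(\rho)$. By~\eqref{L}, both $T$ and $n-r$ are of order $n$, so $\ell\asymp r/n$. Also $m=O(s/r)=o(\kappa)$. Let $p=r/n$. By~\eqref{basic}, $mp\asymp\rho$ and $\xi=(1-p)^m+o(\rho^2)$. Then~\eqref{beta} gives
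\[
 \rho\beta=1-(1-p)^m-mp(1-p)^{m-1}+o(\rho^2)\asymp\rho^2 .
\]
Thus $\beta\asymp\rho$. Similarly $\rho-p\asymp\rho$, that is, $s-r\asymp s$. It follows that
\begin{equation}\label{sizeI}
 \sqrt s\,\rho^s\xi^Tf(n)^m/m!=e^{o(\kappa)}\Phi .
\end{equation}
We set $R=cn$, with $c$ small in terms of $d_0$, and $\Lambda=\delta s$, $\chi=1-\rho/2$.

\smallskip
\emph{The dense case.} Let $b=1/T-\Theta''(n)$, so that $\rho\beta=1-Tb$. By~\eqref{beta},
\[
 b=\frac1n+\sum_{j<r}\frac m{(n-j)^2}+\frac{\la\rho}{qT}\Bigl(\frac{r\rho}{1-\xi^r}-1-\xi\Bigr),
\]
so $0<b=O(d/L)$. We set $R=L/d^2$, $\Lambda=R/100$ and $\chi=5/d^2$. By~\eqref{L},
\begin{equation}\label{TR}
 dT=o(R),\qquad T/R^2=O(d^4e^{-d/3}/n)=O(1/\kappa).
\end{equation}
In particular $\beta=1+o(1)$. We first dispose of the densest hypergraphs.

\begin{lemma}\label{triv}
Theorem~\ref{thD} holds in the dense case if $d>s^{1/50}$ or $L<s^{1/4}$.
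\end{lemma}
\begin{proof}
Under either condition $d\ge2.2\log s$, by~\eqref{L}. So $d^2T=O(1/\kappa)$. Each of $1-\la$, $e^{\la\rho/2}$, $\beta$ and $\rho^s\xi^T$ is $1+O(dT)$. Further, $N/f(s)=1+O(dT/m)$ and
\[
 \sum_{i<m}\frac{f(s)}{f(s)-i}\le\sum_{i<m}\frac m{m-i}=O(md).
\]
Hence $\Phi=\binom{f(s)}m(1+O(d^2T))$.

It remains to show that a uniformly random $m$-edge hypergraph on $[s]$ is disconnected with probability $O(1/\kappa)$. If $r>s/2$, it can be disconnected only through an isolated vertex. This has probability at most $s(1-r/n)^m\le se^{-m\ell}\le T$. If $r\le s/2$, then $d>s^{1/50}$ and $qm/s\ge d/4$. For $y\le1/2$ we have $y^r+(1-y)^r\le(1-y)^q$. A union bound over cuts therefore gives at most $\sum_{j\ge1}\binom sje^{-qmj/s}=O(se^{-d/4})$.
\end{proof}

In the dense case we may now assume that $d\le s^{1/50}$ and $R\ge s^{1/5}$. Then $m^2/f(n)=O(d^2)=o(R)$, and~\eqref{TR} gives
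\begin{equation}\label{sizeD}
 f(n)^m/m!=e^{o(R)}\Phi .
\end{equation}

In both cases put $M=\Lambda/r\le m/4$ and $\varpi=u\chi^q=o(1)$. Write $y=x-s$. On the disc $\cD=\{|x-n|\le3R\}$ we have
\begin{equation}\label{disc}
 |y|+8\Lambda\le\chi(|x|-\Lambda),\qquad |f(x)|\ge f(|x|)\ge cn^{\min\{r,3\}},\qquad \la(x)=O(\varpi).
\end{equation}

\subsection{Truncation}

Let $p_i$ be the polynomial with $\tilde\cL p_i=[Y^i]\,1/G$, and define
\[
 J(x)=\frac{s!}{(x)_{s+1}}\sum_{0\le i\le M}\binom{f(x)}{m-i}p_i(y).
\]
Since $f(x)$ divides every term of the sum, the poles of $J$ lie in $[r,s]$.

\begin{lemma}\label{trunc}
We have $C_r(s,t)=\frac1{2\pi\ii}\oint J(x)\,dx+O(\Phi/\kappa)$.
\end{lemma}
\begin{proof}
Write $E^{[j]}=[Y^j]E$. Let $\hat G$ be the part of $G$ counting hypergraphs whose components all have fewer than $m-M$ edges. A hypergraph with at most $m$ edges has at most one larger component. Also $1/G$ and $1/\hat G$ agree up to degree $M$ in $Y$. Therefore
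\[
 F^{[m]}=\sum_{i\le M}(G-\hat G)^{[m-i]}\,(1/G)^{[i]}.
\]
By Lemma~\ref{dual}, the terms involving $G^{[m-i]}$ give the integral.

The series $1/G=e^{-F}$ is dominated coefficientwise by $G$. The components of a hypergraph counted by $\hat G^{[m-i]}$ can be split into two groups, each with fewer than $m-M$ edges. So the error is at most $(m+1)^2$ times the largest value of
\[
 \cE=s!\,[X^s]\,G^{[m_1]}G^{[m_2]}G^{[m_3]},
\]
where $m_1+m_2+m_3=m$ and $m/3\le m_1<m-M$.

Consider the intermediate case. By log-concavity, $f(a)\le f(n)e^{\ell(a-n)}$ for integers $a\ge0$. Taking a Poisson mean, we get
\[
 j!\,G^{[j]}(T)\le f(n)^j\exp\bigl(-j\ell n+T(e^{j\ell}-1)\bigr).
\]
Now $\sum_i(e^{m_i\ell}-1)\le e^{m\ell}-1-\ell^2m_1(m-m_1)$, and $T\ell^2m_1(m-m_1)\ge c\delta\kappa$. By~\eqref{basic}, $-m\ell n+T(e^{m\ell}-1)=s-dn+o(\kappa)$. Hence, by~\eqref{sizeI},
\[
 \cE\le s!\,T^{-s}\,3^m\frac{f(n)^m}{m!}e^{s-dn-c\delta\kappa+o(\kappa)}=e^{-c\delta\kappa+o(\kappa)}\Phi .
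\]

Consider the dense case. If $r>s/2$ then $\cE=0$. Otherwise $qm/s\ge d/4$. Suppose that the three parts have $\sigma_1s,\sigma_2s,\sigma_3s$ vertices, and let $\sigma=1-\sigma_1$. We have $f(\sigma_is)\le\sigma_i^rf(s)$ and $m!\prod\sigma_i^{m_i}/m_i!\le1$. So the number of choices of the edges is at most $f(s)^m/m!$ times
\[
 \prod\sigma_i^{qm_i}\le e^{-qm\sigma/3}\sigma^{qM}\le e^{-qm\sigma/6-qM/12}.
\]
For the last step consider $\sigma\ge1/2$ and $\sigma<1/2$ separately. There are $\binom s{\sigma s}2^{\sigma s}$ vertex partitions with a given $\sigma$. Summing and using~\eqref{sizeD},
\[
 \cE\le\Phi\exp\bigl(o(R)+2se^{-d/24}-\Lambda/24\bigr)\le e^{-cR}\Phi .\qedhere
\]
\end{proof}

\subsection{The amplitude}

Define an analytic function $g$ on $\cD$ by
\[
 J(x)=\frac{s!}{(x)_{s+1}}\binom{N(x)}m\,g(x).
\]

\begin{lemma}\label{amp}
The function $g$ is bounded on $\cD$, and $g(n)=(1-\la)e^{\la\rho/2}+O(1/\kappa)$.
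\end{lemma}
\begin{proof}
If $M<1$ then $r>\Lambda$, so $\chi^q$ is smaller than any power of $1/\kappa$. The lemma then follows from $g=1+O(m\chi^r)$ and $\la=O(\varpi)$. So suppose that $M\ge1$, that is, $r\le\Lambda$. In both cases we then have $m\chi^r=O(\varpi M)$. Put $\eta=r^2/(\chi n)+1/M+d/n$. We shall show that on $\cD$,
\begin{equation}\label{gx}
 g(x)=\bigl(1-\la(x)\bigr)e^{\la(x)\rho(x)/2}+O\bigl(\varpi\min\{1,\eta\}\bigr).
\end{equation}

Let $\alpha(a,j)$ be the coefficients of $1/A$. We have $1/G=\tilde G/A$ and $\tilde\cL\bigl(y^{(a)}p(y+a)\bigr)=X^a\tilde\cL p$. Hence
\[
 p_i(y)=\sum_{j\le i}\sum_{a\le qj}\alpha(a,j)\,y^{(a)}\binom{-f(y+a)}{i-j}.
\]
Introduce the weight $\omega(a,j)=(|y|+\Lambda)^a(2m/|f(x)|)^j$. For $1\le j\le M$, apply Lemma~\ref{crude} with $z=j(|y|+\Lambda)/(2M)$. By~\eqref{disc} and $r^2m/n\le2u$, it gives
\[
 |A(a,j)|\,\omega(a,j)\le(C\varpi)^j\bigl(j/(2M)\bigr)^{qj-a}.
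\]
Expand $1/A$ as a geometric series. As $j$ has $2^{j-1}$ compositions, after increasing $C$ we get
\begin{equation}\label{al}
 \sum_{a\le qj}|\alpha(a,j)|\,\omega(a,j)\le(C\varpi)^j,\qquad
 \sum_{a<qj}|\alpha(a,j)|\,\omega(a,j)\le\frac{(C\varpi)^j}M .
\end{equation}

For each $j\le M$ we extend the sum defining $J$ to all $i\le m$. To bound the added terms, note that $|f(y+a)|\le\chi^r|f(x)|$ and
\[
 \Bigl|\binom{f(x)}{m-i}\Big/\binom{N(x)}m\Bigr|\le\Bigl(\frac{2m}{|f(x)|}\Bigr)^ie^{Cm\chi^r}.
\]
Multiply each added term by $2^{i-M}\ge1$, and sum over all $i\ge1$ using~\eqref{al} and the binomial series. The change in $g$ is at most
\[
 2^{-M}e^{Cm\chi^r}\bigl((1+C\varpi)e^{Cm\chi^r}-1\bigr)=O(\varpi/M).
\]
Vandermonde's identity now sums over $i$ to give $\binom{f(x)-f(y+a)}{m-j}$. So, up to $O(\varpi/M)$, the value $g(x)$ is
\begin{equation}\label{gsum}
 \sum_{j\le M}\sum_{a\le qj}\frac{\alpha(a,j)\,y^{(a)}(m)_j}{(N(x)-m+j)_j}
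 \prod_{i<m-j}\Bigl(1-\frac{f(y+a)-\xi(x)^rf(x)}{N(x)-i}\Bigr).
\end{equation}

We have $f(y+a)/f(x)=\prod_{i<r}(\xi(x)+\delta_i)$, where $\delta_i=(a-i\rho(x))/(x-i)$. Here $\delta_i=O((j+1)r/n)$ and $|\xi(x)|+|\delta_i|\le\chi$. So the product in~\eqref{gsum} is $e^{O((j+1)\varpi)}$. By~\eqref{al}, $g=1+O(\varpi)$, which proves~\eqref{gx} when $\eta\ge1$. Also by~\eqref{al}, the terms with $a<qj$ contribute $O(\varpi/M)$.

Let $\eta<1$ and $a=qj$. Then $\sum_i\delta_i=rq(j-\rho(x)/2)/x+O((j+1)r^3/n^2)$, and
\[
 \prod_{i<r}(\xi(x)+\delta_i)-\xi(x)^r=\xi(x)^q\sum_i\delta_i+O\bigl((j+1)^2r^4\chi^{q-1}/n^2\bigr).
\]
So the product in~\eqref{gsum} has logarithm $-\la(x)(j-\rho(x)/2)+O((j+1)^2\varpi\eta)$. For $j\ge1$, \eqref{A0} gives $\alpha(qj,j)=-j^{j-1}/(j!\,(q-1)!^j)$. The fraction preceding the product is therefore $-j^{j-1}\la(x)^j/j!+O(\eta(C\varpi)^j)$. Since $\sum_{j\ge1}j^{j-1}(ze^{-z})^j/j!=z$ for small $z$, this proves~\eqref{gx}.

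In the intermediate case $\eta=O(u^2/\kappa)$ and $\varpi=O(e^{-cu})$, so we are done. In the dense case $\eta=O(r^2d^2/n)$, so $\varpi\eta=O(d/n)$. The error in~\eqref{gx} is analytic on $\cD$. It vanishes at $x=s$, because $p_i(0)=0$ for $i\ge1$. By Schwarz's lemma, its value at $n$ is $O(Td/(Rn))$, which is $O(1/\kappa)$ by~\eqref{TR}.
\end{proof}

\section{Proof of Theorem~\ref{thD}}\label{integrals}

It remains to evaluate $\oint J$. For $1\le i\le M$, the domination of $1/G$ by $G$ and~\eqref{Gid} give
\[
 |p_i(y)|\le\sum_aG(a,i)\,(|y|+\Lambda)_a\le f(|y|+\Lambda)^i/i! .
\]
On a circle $|x-r|=\varrho\ge n-r$ we have $|f(x)|\le f(r+\varrho)$. Hence, on such a circle,
\begin{equation}\label{far}
 |J(x)|\le\frac{(f(r+\varrho)+m)^m\,s!}{m!\,(n)_{s+1}}\;\prod_{a=r}^s\frac{n-a}{|x-a|}\;
 \sum_{i\le M}\binom mi\Bigl(\frac{f(|y|+\Lambda)}{f(n)}\Bigr)^i .
\end{equation}

\subsection{The intermediate case}

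Integrate over the circle $x=r+(n-r)e^{\ii\tau}$. On $\cD$, Stirling's formula and $m^2/|f(x)|=O(1/n)$ give
\[
 J(x)=\frac{s^s}{m!}\sqrt{\frac{2\pi s}{xy}}\;e^{\Theta(x)}g(x)\bigl(1+O(1/s)\bigr).
\]
Also on $\cD$,
\[
 x\Theta'(x)=rm-s+O\bigl(mr^2/n+s^2/n+s/q\bigr)=O(\kappa),
\]
since $rm-s=k+m$. Finally $n^2\Theta''(n)\asymp\kappa$. So Lemma~\ref{saddle} applies on an arc $|\tau|\le\theta$, with $\theta$ depending only on $d_0$. By Lemma~\ref{amp}, this arc contributes $\Phi(1+O(1/\kappa))$.

On the rest of the circle we use~\eqref{far}. Since
\[
 |x-a|^2=(n-a)^2+2(n-r)(a-r)(1-\cos\tau)
\]
and $s-r\asymp s$, the product is at most $e^{-c\theta^2\kappa}$. As $|y|+\Lambda\le n+2s$, the sum is at most $2^me^{2s\ell M}\le e^{C\delta\kappa+o(\kappa)}$. The constants $c$ and $C$ depend only on $d_0$. By~\eqref{sizeI}, the first factor times the length of the circle is $e^{o(\kappa)}\Phi$. For small $\delta$, this part therefore contributes $O(\Phi/\kappa)$. Lemma~\ref{trunc} completes the intermediate case.

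\subsection{The dense case}

Take as contour the segment from $n-\ii R$ to $n+\ii R$, closed on the left by an arc with centre $r$. Its radius satisfies $r+\varrho\le n+R^2/L$, so $f(r+\varrho)^m\le e^{o(R)}f(n)^m$.

On the arc let $\Delta=|x-n|$, so $R\le\Delta\le3L$. Every factor of the product in~\eqref{far} is at most $1$, and those with $a\ge s-\Delta/10$ are at most $1/4$. The factor with $a=s$ is at most $T$, while $s!/(n)_{s+1}\le1/T$. The sum equals $1$ if $M<1$. Otherwise it is at most
\[
 \sum_{i\le M}\binom mi\Bigl(\frac{3\Delta}n\Bigr)^{ri}\le\Bigl(\frac\Delta R\Bigr)^\Lambda\exp\bigl(m(3R/n)^r\bigr)\le e^{\Delta/100+o(R)}.
\]
By~\eqref{sizeD}, the arc contributes $O(e^{-cR}\Phi)$.

On the segment, a Gaussian approximation would cost $O(1/T)$, and $T$ may be small. Instead we compare $J$ with a kernel that can be integrated exactly. Put $\nu=1/b-T\ge cdR$ and $p=Tb$, and let
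\[
 \cK(y)=\frac{\Gamma(y)\Gamma(\nu+1)}{\Gamma(\nu+1+y)}\,p^{-y}(1-p)^{-\nu}.
\]
Mellin inversion of the beta integral gives, for small real $\theta$,
\[
 \frac1{2\pi\ii}\int_{\Re y=T}\cK(y)\,e^{\theta(y-T)}\,dy=e^{-\theta T}\Bigl(\frac{1-pe^{-\theta}}{1-p}\Bigr)^\nu .
\]
Write $z=y-T=x-n$. The integrals of $1$, $z$ and $z^3$ against $\cK\,dy/(2\pi\ii)$ are thus $1$, $0$ and $O(T)$. By Stirling's series and the product formula for $\Gamma$,
\begin{gather}
 \cK(T)=\Gamma(T)(e/T)^T\sqrt{\rho\beta}\,\bigl(1+O(T/R^2)\bigr),\label{KT}\\
 |\cK(T+\ii\tau)|\le\cK(T)\prod_{0\le j\le\nu}\Bigl(1+\frac{\tau^2}{(T+j)^2}\Bigr)^{-1/2}.\label{Kd}
\end{gather}
So restricting those three integrals to $|z|\le R$ changes them by $O(e^{-cR})$. In the same way,
\[
 J(n)=\Gamma(T)(e/T)^T\sqrt\rho\;\rho^s\xi^T\binom Nm g(n)\bigl(1+O(T/R^2)\bigr).
\]
By Lemma~\ref{amp} and~\eqref{TR}, $J(n)/\cK(T)=\Phi(1+O(1/\kappa))$.

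For $|z|\le3R$, Stirling's formula gives
\[
 \frac{J(n+z)}{\cK(T+z)}=\frac{J(n)}{\cK(T)}\,e^{\psi(z)}g_1(z),
\]
where $\psi(0)=0$, $g_1(0)=1$ and
\[
 \psi(z)=m\log N(x)-x\log x+(1/b+z)\log(1/b+z)+z\log p+\mathrm{const}.
\]
The function $g_1$ is analytic and bounded. Indeed, it collects $g$, the remaining Stirling factors, and $\prod_{i<m}(1-i/N(x))$. For $r\ge3$ the logarithm of this product is $O(1)$ by~\eqref{disc}. For $r=2$ it varies over $\cD$ by $O(d^2R/n)=O(1)$.

We have $\psi'(0)=\Theta'(n)=0$, and $\psi''(0)=0$ by the choice of $b$. Moreover $\psi''=O(d/L)=O(1/(dR))$ throughout. By Cauchy's estimates, for $|z|\le2R$,
\[
 e^{\psi(z)}g_1(z)=1+c_1z+c_3z^3+\cE(z),
\]
where $c_1=O(1/R)$, $c_3=O(1/R^2)$ and
\[
 \cE(z)=O\Bigl(\frac{|z|^2}{R^2}+\frac{|z|^4}{R^3}+\frac{|z|^6}{R^4}\Bigr)e^{C|z|^2/(dR)}.
\]
The polynomial part integrates against $\cK$ to $1+O(T/R^2+e^{-cR})$. It remains to bound the integral of $\cE\cK$ in the same way.

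If $T\ge1$, then~\eqref{KT} and~\eqref{Kd} give $\cK=O\bigl(T^{-1/2}e^{-c\min\{|z|^2/T,\,|z|\}}\bigr)$ on the segment. The integral is then $O(T/R^2+T^2/R^3+T^3/R^4)=O(T/R^2)$.

If $T<1$, move the segment to $\Re y=-3/2$. In the rectangle crossed, $|\cK(y)|\le C|\Gamma(y)|\,T^{-\Re y}e^{C|y|^2/\nu}$. The poles at $y=0$ and $y=-1$ contribute $O(T^2/R^2)$ and $O(T/R^2)$. The new segment contributes $O(T^{3/2}/R^2)$, and the horizontal sides $O(e^{-cR})$.

By~\eqref{TR}, the segment contributes $\Phi(1+O(1/\kappa))$ in all. With Lemmas~\ref{triv} and~\ref{trunc}, this proves Theorem~\ref{thD}, and so Theorem~\ref{main}.\qed

\appendix
\section{Appendix}

\subsection{Few edges}

For $m=2$ and $s/2<r<s$, counting directly gives
\[
 C_r(s,t)=\frac{s!}{2\,(s-r)!^2\,(2r-s)!}.
\]
Now fix $m\ge2$ and $t$, and let $r\to\infty$. Label the edges, and let $n_S$ be the number of vertices lying in exactly the edges indexed by $S\subseteq[m]$. There are $s!/\prod n_S!$ hypergraphs with given values $n_S$.

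Since $\sum_{|S|\ge2}(|S|-1)n_S=m+k$, only boundedly many patterns occur. Each contributes asymptotically $s!\,r!^{-m}r^a/\prod_{|S|\ge2}n_S!$, where $a=\sum_{|S|\ge2}|S|n_S$. We have $a\le2(m+k)$, with equality exactly when no vertex lies in three edges. Hence
\[
 C_r(s,t)\sim\frac{s!\,r^{2(m+k)}}{m!\,r!^m}\sum\prod_{i<j}\frac1{n_{ij}!}.
\]
The sum is over connected loopless multigraphs on $[m]$ with $m+k$ edges, and the $n_{ij}$ are their edge multiplicities.

\subsection{The Behrisch--Coja-Oghlan--Kang formula}

As a check, fix $r$ and let $t=\Theta(s)$. Then $n$ is within $O(1)$ of the zero of~\eqref{Th0}. Put $\bar d=rm/s$ and $y=\rho\xi^q/(1-\xi^r)$. We have
\[
 \la=q\bar dy,\qquad \beta\sim1-\bar d\bigl(\xi-((r+1)\xi-q)y+r\xi y^2\bigr),
\]
and
\[
 e^{\la\rho/2}\binom Nm\Big/\binom{f(s)}m\sim\Bigl(\frac{1-\xi^r}{\rho^r}\Bigr)^m
 \exp\Bigl(\frac{q\bar d(\xi+\rho y)}2+\ind{r=2}\frac{\bar d^{\,2}\xi}{2(1+\xi)}\Bigr).
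\]
In the notation of~\cite[Section~1.1]{BR2}, these say that $(1-\la)/\sqrt\beta\sim a_r/\sqrt{b_r}$ and that the last exponent is $g_r$. So Theorem~\ref{main} agrees with the corrected formula of~\cite{BCK}.

\end{document}
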